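\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Random sections of orbit maps]{Random Sections of Orbit Maps and Liftings of Bounded Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Many objects in analysis are defined only up to a symmetry. Examples are the roots of a polynomial, the sheets of a multivalued graph and the orientation of a crystal. They are described by maps $u$ into the orbit space $\R^n/G$ of a group $G$ of isometries. In order to compute with such a map one needs a lifting of it to $\R^n$. As soon as $u$ depends on two variables, monodromy can force every lifting to jump. The lifting problem asks whether one can always find a lifting of bounded variation, and how large its variation has to be.

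For covering maps the answer is known. The circle was treated by D\'avila and Ignat \cite{DI} and projective spaces by Ignat and Lamy \cite{IL}. Canevari and Orlandi \cite{CO} proved the existence of such liftings to the universal cover of any closed manifold, as conjectured by Bethuel and Chiron \cite{BC}. Their constant depends on the covering. An orbit map differs from a covering in that the points of a fiber can collide and the dimension of a fiber can drop. Here the results known to us need either smooth data or special groups. Rainer \cite{R} lifts maps whose invariants are quasianalytic. Parusi\'nski and Rainer \cite{PR1} treat the roots of polynomials whose coefficients are differentiable to a high order. Conti, Crismale, Garroni and Malusa \cite{CCGM} lift special functions of bounded variation with values in $O(d)/G$ for finite $G$, and note that their argument extends to the space of all $2\times2$ matrices if $G\subset SO(2)$.

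In this paper we solve the lifting problem for every closed group of Euclidean isometries and every map of bounded variation. Moreover, the loss in variation is bounded in terms of the dimensions alone. It does not depend on the order of the group, on the spacing of its orbits or on the singularities of the quotient. The liftings come from a statement about the orbit map itself. Although this map usually has no continuous section, it has a probability distribution of discontinuous sections which is Lipschitz on average.

Several ideas in the proof come from earlier work. Averaging over the position of a cut is the method of \cite{DI,IL}. The random radii and random orders in Section \ref{s:finite} are those of Calinescu, Karloff and Rabani \cite{CKR}, used at all scales as in \cite{FRT}. Section \ref{s:compact} adapts the proof of the Mostow--Palais embedding theorem, and the Appendix adapts the commutator argument of Frobenius and Bieberbach. The closest uniform result about orbit spaces which we know is the theorem of Eriksson-Bique \cite{EB}. It states that quotients of $\R^n$ by discrete groups embed into Euclidean spaces with distortion depending only on $n$. Such an embedding does not, however, select points in the orbits. We do not determine the growth of the best constant in $n$, except for lattices.

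\subsection{Background Material}
Let $G$ be a closed subgroup of the group $\Isom(\R^n)$ of Euclidean isometries. We denote its identity component by $G^\circ$. The orbits of $G$ are closed, and the {\bf orbit space} $\R^n/G$ carries the metric
$$
d(Gx,Gx')=\min_{g\in G}|gx-x'|.
$$
The {\bf orbit map} is denoted by $\pi:\R^n\to\R^n/G$. The same formula defines the metric on the other quotients occurring below.

\begin{defn}
Let $\pi:X\to Y$ be a surjective map between separable metric spaces. A {\bf random section} of $\pi$ consists of a probability space $(\Theta,\PP)$ and a measurable map $s:\Theta\times Y\to X$ such that $\pi(s(\theta,y))=y$ for all $\theta$ and $y$. It has {\bf constant} $L$ if
$$
\E\, d\bigl(s(\theta,y),s(\theta,y')\bigr)\le L\,d(y,y')\quad\text{for all }y,y'\in Y.
$$
\end{defn}

Here $\E$ is the expectation with respect to $\theta$. We usually omit $\theta$ from the notation.

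Throughout the paper $\Omega\subset\R^m$ is a bounded open set. The derivative of a function $w\in BV(\Omega,\R^n)$ is the sum of an absolutely continuous part $\nabla w\,dx$, a Cantor part and a jump part. The first two form the {\bf diffuse part}. The function belongs to $SBV$ if the Cantor part vanishes. We refer to \cite{AFP} for these notions. For maps into metric spaces we follow Ambrosio \cite{A}.

\begin{defn}
A measurable map $u$ from $\Omega$ to $Y=\R^n/G$ has {\bf bounded variation} if the functions $d(u(\cdot),y)$, $y\in Y$, belong to $BV(\Omega)$ and if there is a finite measure $\mu$ satisfying
$$
|D\,d(u(\cdot),y)|\le\mu\quad\text{for all }y\in Y.
$$
The least such measure is denoted by $|Du|$. The map $u$ is {\bf special} if $\varphi\circ u\in SBV(\Omega)$ for every Lipschitz function $\varphi$ on $Y$. A {\bf lifting} of $u$ is a measurable map $\wt u:\Omega\to\R^n$ such that $\pi\circ\wt u=u$ almost everywhere.
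\end{defn}

One has $|D(\varphi\circ u)|\le|Du|$ for every $1$-Lipschitz function $\varphi$, see Section \ref{s:bv}. In particular, $u$ is special if $|Du|$ is absolutely continuous.

\subsection{Main Results for Random Sections}

\begin{thm}[{\bf Random Sections}]\label{t:main}
For every $n$ there is a number $L(n)$ such that, for every closed subgroup $G$ of $\Isom(\R^n)$, the orbit map $\R^n\to\R^n/G$ has a random section with constant $L(n)$. If $G^\circ$ is abelian, in particular if $G$ is discrete, there is a random section with constant $Cn^4$, where $C$ is an absolute constant.
\end{thm}

The constant has to grow with the dimension, as the next result shows.

\begin{thm}[{\bf Lattices}]\label{t:lattice}
Let $\Lambda\subset\R^n$ be a lattice of full rank, acting by translations. Then $\R^n\to\R^n/\Lambda$ has a random section with constant $1+\sqrt n$. It has none with constant less than $c\sqrt n$, where $c>0$ is an absolute constant.
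\end{thm}

Theorem \ref{t:main} has the following consequence for curved spaces.

\begin{thm}[{\bf Compact Manifolds}]\label{t:mfd}
For every closed connected Riemannian manifold $M$ there is a number $L(M)$ such that $M\to M/G$ has a random section with constant $L(M)$ for every closed group $G$ of isometries of $M$.
\end{thm}

\subsection{Main Results for Maps of Bounded Variation}

\begin{thm}[{\bf Liftings}]\label{t:bv}
Let $G$ be a closed subgroup of $\Isom(\R^n)$. Every map $u:\Omega\to\R^n/G$ of bounded variation has a lifting $\wt u\in BV(\Omega,\R^n)$ satisfying
$$
|D\wt u|(\Omega)\le m\,L(n)\,|Du|(\Omega).
$$
If $G^\circ$ is abelian, then $L(n)$ can be replaced by $Cn^4$.
\end{thm}

For discrete groups the new singularities of a lifting are only jumps.

\begin{thm}[{\bf Special Liftings}]\label{t:sbv}
Assume that $G$ is discrete. Let $\wt u\in BV(\Omega,\R^n)$ be a lifting of $u$, and let $\gamma$ be the density of the absolutely continuous part of $|Du|$. Then the operator norm of $\nabla\wt u$ is at most $\gamma$ almost everywhere. If $u$ is special, then $\wt u\in SBV(\Omega,\R^n)$.
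\end{thm}

\subsection{Applications to Multivalued Functions and Invariants}
Almgren's space $\mathcal A_Q(\R^k)$ of unordered $Q$-tuples is the orbit space of $(\R^k)^Q$ under the permutations of the factors. By the definition of its Sobolev spaces in \cite{DS}, a map $f\in W^{1,p}(\Omega,\mathcal A_Q(\R^k))$ has bounded variation, and its variation measure has a density in $L^p$. Hence Theorems \ref{t:bv} and \ref{t:sbv} give the following result.

\begin{thm}[{\bf Selection of Sheets}]
Let $1\le p\le\infty$. Every $f\in W^{1,p}(\Omega,\mathcal A_Q(\R^k))$ is almost everywhere the unordered tuple of $Q$ functions $f_i\in SBV(\Omega,\R^k)$ with $\nabla f_i\in L^p(\Omega)$.
\end{thm}

In the same way, a special map into $\R^{d\times d}/G$, where a finite group $G\subset O(d)$ acts by multiplication, has a lifting in $SBV$. This extends the statement in \cite{CCGM} to all $d$, with a bound independent of $G$.

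Next let a finite group $G$ act unitarily on a finite dimensional complex vector space $V$. Let $\sigma=(\sigma_1,\ldots,\sigma_N)$ be a system of basic invariants. Denote their degrees by $d_j$ and put $d=\max d_j$. Then $\sigma$ induces a homeomorphism $V/G\to\sigma(V)$. For a map $f$ of class $C^{d-1,1}$ with values in $\sigma(V)$ we abbreviate
$$
[f]=\max_j\|f_j\|_{C^{d-1,1}}^{1/d_j}.
$$
We recall the main result of \cite{PR2} for finite groups. A curve $c$ of class $C^{d-1,1}$ in $\sigma(V)$, defined on a compact interval $I$, has an absolutely continuous lifting $\wt c$ over $\sigma$, and $\|\wt c\,'\|_{L^p}\le C(G,\sigma,|I|,p)[c]$ for $1\le p<d/(d-1)$.

\begin{thm}[{\bf Lifting over Invariants}]\label{t:inv}
Let $\Omega$ be a product of bounded open intervals and let $f\in C^{d-1,1}(\overline\Omega,\sigma(V))$. Then there is a map $\wt f\in SBV(\Omega,V)$ such that $\sigma\circ\wt f=f$ almost everywhere and, for $1\le p<d/(d-1)$,
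$$
\|\wt f\|_{BV}+\|\nabla\wt f\|_{L^p}\le C(G,\sigma,\Omega,p)\,[f].
$$
\end{thm}

\begin{proof}
Let $u:\Omega\to V/G$ correspond to $f$. By the result just recalled, $u$ is absolutely continuous on every segment parallel to the $i$-th axis. By Fubini's theorem its metric speed $\gamma_i$ in this direction satisfies $\|\gamma_i\|_{L^p(\Omega)}\le C[f]$. Therefore $|Du|\le(\sum_i\gamma_i)\,dx$, and Theorems \ref{t:bv} and \ref{t:sbv} apply. The $L^1$-norm of the lifting is controlled because $|v|\le C\max_j|\sigma_j(v)|^{1/d_j}$ by homogeneity.
\end{proof}

For the symmetric group acting on $\C^d$, Theorem \ref{t:inv} provides the scale invariant bound under lower differentiability which is asked for in the introduction of \cite{PR1}. In this case $\sigma(V)=\C^d$, so Lipschitz domains are reduced to boxes by extending the coefficients.

\section{Abelian Groups and Finite Extensions}

In this section we construct random sections for abelian groups, and for finite groups acting on spaces with a packing bound. The letter $C$ denotes absolute constants.

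\subsection{Operations on Random Sections}

\begin{lem}\label{l:op}
The following holds.
\begin{itemize}
\item[(1)] If $X\to Y$ and $Y\to Z$ have random sections with constants $L$ and $L'$, then their composition has one with constant $LL'$.
\item[(2)] If $X\to Y$ has a random section with constant $L$, then $\R^k\times X\to\R^k\times Y$ has one with constant $L+1$.
\item[(3)] If an orbit map $\R^n\to Y=\R^n/G$ has a random section with constant $L$ over a dense subset $Y_0$, then it has one over $Y$ with the same constant.
\end{itemize}
\end{lem}

\begin{proof}
For (1) we compose independent random sections, and for (2) we take the product with the identity. For (3) we choose Borel maps $q_j$ from $Y$ into a countable subset of $Y_0$ such that $d(q_j(y),y)\le2^{-j}$. For each $y$,
$$
\sum_j\E\,|s(q_{j+1}(y))-s(q_j(y))|<\infty .
$$
Hence $s(q_j(y))$ converges almost surely, and the limit lies in the orbit $y$. We use this limit wherever it exists. Elsewhere we use a fixed Borel section, for example the lexicographically first point of least norm in the orbit. Fatou's lemma gives the estimate.
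\end{proof}

\subsection{Shortest Representatives}
Let $E$ be a Euclidean space of dimension $d$ and let $\Lambda$ be a closed subgroup which spans $E$. Then $E/\Lambda$ is a compact torus. For $u\in E$ we denote by $N(u)$ the shortest vector in $u+\Lambda$, breaking ties lexicographically. The map $N$ is Borel and $\Lambda$-periodic. We write $\E_u$ for the mean of a periodic function over the torus.

\begin{lem}[{\bf Stability}]\label{l:vor}
The map $N$ has the following properties.
\begin{itemize}
\item[(1)] $\E_u|N(u+h)-N(u)|\le(1+\sqrt d)\,|h|$ for every $h\in E$.
\item[(2)] Let $\varepsilon>0$, and let $N'$ be a periodic Borel map such that $N'(u)\in u+\Lambda$ and $|N'(u)|^2\le|N(u)|^2+2\varepsilon$ for all $u$. Then
$$\E_u|N'(u)-N(u)|\le 4\sqrt{d\varepsilon}.$$
\end{itemize}
\end{lem}

\begin{proof}
The function $\varphi(u)=\frac12\dist(u,\Lambda)^2$ is periodic and Lipschitz, and $\nabla\varphi=N$ almost everywhere. Moreover,
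$$
\tfrac12|u|^2-\varphi(u)=\sup_{a\in\Lambda}\bigl(\langle u,a\rangle-\tfrac12|a|^2\bigr)
$$
is convex.

(1) Let $\varphi_\eta$ be a mollification of $\varphi$. The matrix $M=I-D^2\varphi_\eta$ is positive semidefinite and periodic, and $\E_uM=I$. Since $|Mh|^2\le\tr M\cdot\langle Mh,h\rangle$, the Cauchy--Schwarz inequality gives $\E_u|Mh|\le\sqrt d\,|h|$. Consequently,
$$\E_u|D^2\varphi_\eta\,h|\le(1+\sqrt d)\,|h|.$$
We integrate along the segment from $u$ to $u+h$ and let $\eta\to0$.

(2) Set
$$B(u,h)=\tfrac12|N(u)+h|^2-\varphi(u+h).$$
Then $B\ge0$. From $\E_uN=\E_u\nabla\varphi=0$ we obtain $\E_uB(u,h)=\frac12|h|^2$. The inequality $\varphi(u+h)\le\frac12|N'(u)+h|^2$ and the assumption on $N'$ imply
$$
\langle N(u)-N'(u),h\rangle_+\le B(u,h)+\varepsilon .
$$
We put $h=tZ$, where $t>0$ and $Z$ is a standard Gaussian vector, and average over $Z$ and $u$. This gives
$$
\frac t{\sqrt{2\pi}}\,\E_u|N-N'|\le\frac{t^2d}2+\varepsilon .
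$$
The choice $t=\sqrt{2\varepsilon/d}$ yields the bound $2\sqrt{\pi d\varepsilon}\le4\sqrt{d\varepsilon}$.
\end{proof}

\subsection{Abelian Groups}
The orbits of an abelian group lie on products of a Euclidean space with circles. We use shortest representatives on each such product. The point to be checked is that the choice is stable when the radii change, however different their sizes are.

\begin{prop}\label{p:ab}
If $A$ is a closed abelian subgroup of $\Isom(\R^n)$, then $\R^n\to\R^n/A$ has a random section with constant $Cn$.
\end{prop}

\begin{proof}
We first bring $A$ into a normal form. The linear parts of its elements commute. Hence $\R^n$ is the orthogonal sum of their common fixed space $\R^k$ and of $l$ nontrivial irreducible summands. Each summand is a line, or a plane on which the linear parts are rotations. On each summand some element of $A$ induces an affine map with exactly one fixed point, and this point is then fixed by all of $A$. We take it as the origin of the summand. We also enlarge every one-dimensional summand $\R$ to $\C$. This is harmless, because a random section restricts to any invariant subspace.

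Thus $A$ is a closed subgroup of $\R^k\times(S^1)^l$, acting on $\R^k\times\C^l$, where $k+l\le n$. Let $\Lambda$ be its preimage in $E=\R^k\times\R^l$. It contains $\{0\}\times2\pi\Z^l$. The orthogonal complement of the span of $\Lambda$ is therefore a factor of $\R^k$ on which $A$ acts trivially. By Lemma \ref{l:op}(2) we may discard this factor and assume that $\Lambda$ spans $E$.

For $w=(p,\vartheta)\in E$ and $r\in(0,\infty)^l$ we write
$$
[w;r]=(p,r_1e^{i\vartheta_1},\ldots,r_le^{i\vartheta_l}),\qquad
|w|_r^2=|p|^2+\sum_jr_j^2\vartheta_j^2 .
$$
The orbit of $[w;r]$ consists of the points $[w';r]$ with $w'\in w+\Lambda$, and
\begin{equation}\label{e:polar}
\bigl|[w;r]-[w';r']\bigr|\le|w-w'|_r+|r-r'| .
\end{equation}
We denote by $N_r$ the shortest representative for the norm $|\cdot|_r$.

Let $v\in E$ be a random vector whose class in $E/\Lambda$ is uniformly distributed. Let $\tau$ be independent of $v$ and uniformly distributed in $[0,1]$. Given $r$, let $\rho_j$ be the least number of the form $2^{\tau+i}$, $i\in\Z$, which is at least $r_j$. On the open set $U$ where all radii are positive we define
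$$
s(x)=[\,v+N_\rho(w-v);\,r\,]\qquad\text{for }x=[w;r].
$$
This point lies in the orbit of $x$ and depends only on that orbit.

Let $x=[w;r]$ and $x'=[w';r']$ satisfy $\delta:=|x-x'|\le\frac14\min_j r_j$. Then $|r-r'|\le\delta$, and we can choose $w'$ such that $|w-w'|_r\le2\delta$. The rounded radii $\rho_j$ and $\rho_j'$ belong to $[\frac34r_j,\frac52r_j]$. Hence all norms occurring below are equivalent to $|\cdot|_r$ up to an absolute factor. Moreover,
\begin{equation}\label{e:round}
\PP(\rho_j\ne\rho_j')\le|\log_2(r_j'/r_j)|\le2|r_j-r_j'|/r_j .
\end{equation}

We fix $\tau$ and pass from $\rho$ to $\rho'$ by changing one entry at a time. Let $\alpha$ and $\beta$ be two consecutive vectors in this process, which differ in the $j$-th entry. Since $\Lambda$ contains $\{0\}\times2\pi\Z^l$, the $j$-th angular coordinates of $N_\alpha(u)$ and $N_\beta(u)$ lie in $[-\pi,\pi]$. The minimality of $N_\beta(u)$ for the norm $|\cdot|_\beta$ therefore implies
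$$
|N_\beta(u)|_\alpha^2\le|N_\alpha(u)|_\alpha^2+\pi^2|\alpha_j^2-\beta_j^2|
\le|N_\alpha(u)|_\alpha^2+Cr_j^2 .
$$
By Lemma \ref{l:vor}(2), $\E_u|N_\alpha-N_\beta|_r\le C\sqrt n\,r_j$. The factor $r_j$ cancels the denominator in \eqref{e:round}. Summing over $j$ and averaging over $\tau$ we find
$$
\E\,|N_\rho(w-v)-N_{\rho'}(w-v)|_r\le C\sqrt n\sum_j|r_j-r_j'|\le Cn\delta .
$$
By Lemma \ref{l:vor}(1),
$$
\E\,|N_{\rho'}(w-v)-N_{\rho'}(w'-v)|_r\le C\sqrt n\,\delta .
$$
In view of \eqref{e:polar} we have proved that $\E|s(x)-s(x')|\le Cn|x-x'|$ for nearby points of $U$.

By subdivision the same estimate holds if the segment from $x$ to $x'$ lies in $U$. Such pairs are dense in $U\times U$, because the complement of $U$ is a finite union of subspaces of codimension two. By continuity the estimate holds on all of $U\times U$. Since $s$ is constant on orbits, we may replace $|x-x'|$ by $d(Ax,Ax')$. Lemma \ref{l:op}(3) completes the proof.
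\end{proof}

\subsection{Finite Groups}\label{s:finite}
We now select a point of a finite orbit by approximating it at finer and finer scales. There are infinitely many scales, but the distances within one orbit occupy only a few of them.

\begin{prop}\label{p:fin}
Let $X$ be a complete separable metric space and let $\kappa\ge1$. Assume that, for every $r>0$, an $r$-separated subset of a closed ball of radius $8r$ has at most $e^\kappa$ points. If a finite group $\Gamma$ of order at least two acts isometrically on $X$, then $X\to X/\Gamma$ has a random section with constant $C\kappa\log|\Gamma|$.
\end{prop}

\begin{proof}
Fix $o\in X$. For every $k\in\Z$ let $\mathcal N_k$ be a maximal $2^k$-separated set containing $o$. We order $\mathcal N_k$ by putting $o$ first and giving the other points independent labels, uniformly distributed in $[0,1]$. We also choose a radius $R_k$ uniformly in $[2^k,2^{k+1}]$. All these choices are independent.

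Given an orbit $O$, we put $c_k=o$ for all $k$ with $2^k\ge\dist(o,O)$. Going downwards, we let $c_k$ be the first point $c\in\mathcal N_k$ such that
\begin{equation}\label{e:rule}
d(c,c_{k+1})\le8\cdot2^k\quad\text{and}\quad\dist(c,O)\le R_k .
\end{equation}
The initial values $c_k=o$ obey the same rule. There are finitely many points satisfying \eqref{e:rule}, and there is at least one. Indeed, $c_{k+1}$ is within $4\cdot2^k$ of a point of $O$, which in turn is within $2^k$ of $\mathcal N_k$. As $k\to-\infty$, the points $c_k$ converge to a point $s(O)\in O$, and
\begin{equation}\label{e:tail}
d(s(O),c_{k+1})\le16\cdot2^k .
\end{equation}
This defines a random section.

Let $O'$ be a second orbit at distance $\delta>0$ from $O$, and let $(c_k')$ be its sequence. Every point of either orbit is within $\delta$ of the other orbit. Denote by $\mathcal E_k$ the event that $k$ is the largest index with $c_k\ne c_k'$. These events partition the probability space. We claim that
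\begin{equation}\label{e:ckr}
\PP(\mathcal E_k)\le3\kappa\,\delta\,2^{-k}.
\end{equation}

To see this we condition on all choices at scales above $k$ and assume that $c_{k+1}=c_{k+1}'$. There are at most $e^\kappa$ candidates $c$ satisfying the first condition in \eqref{e:rule}. Put $a(c)=\dist(c,O\cup O')$. If $c_k\ne c_k'$, then the first candidate $c$ with $a(c)\le R_k$ is accepted for only one of the two orbits. Hence $a(c)\le R_k<a(c)+\delta$. For a given $c$ this condition on $R_k$ has probability at most $\delta2^{-k}$. Now list the candidates other than $o$ by increasing $a(c)$. The $j$-th of them can be the first candidate with $a(c)\le R_k$ only if its label is the least among the first $j$, which has probability $1/j$. Summing over the candidates, including $o$, gives the bound $(2+\kappa)\delta2^{-k}$. This proves \eqref{e:ckr}.

Let $D(t)$ be the largest distance not exceeding $t$ between two, possibly equal, points of $O$. On $\mathcal E_k$ we have $d(s(O),s(O'))\le32\cdot2^k$ by \eqref{e:tail}. If $2^k<\delta$, this is at most $32\delta$. If $2^k\ge\delta$, we choose $z\in O$ within $\delta$ of $s(O')$. Then $d(s(O),z)\le33\cdot2^k$, and hence $d(s(O),s(O'))\le\delta+D(33\cdot2^k)$. Consequently,
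\begin{equation}\label{e:sum}
\E\,d(s(O),s(O'))\le32\delta+3\kappa\delta\sum_{k\in\Z}2^{-k}D(33\cdot2^k).
\end{equation}

Let $I$ be the set of integers $i$ such that two points of $O$ have their distance in $(2^i,2^{i+1}]$. The sum in \eqref{e:sum} is at most
$$
\sum_{i\in I}2^{i+1}\sum_{k\ge i-5}2^{-k}=128\,|I| .
$$
It remains to bound $|I|$. The number $b(t)$ of points of $O$ in a closed ball of radius $t$ about a point of $O$ does not depend on the center, because $\Gamma$ acts transitively on $O$. If $i\in I$, there are two disjoint balls of radius $2^{i-1}$ inside a ball of radius $2^{i+2}$, all centered on $O$. Thus $b(2^{i+2})\ge2b(2^{i-1})$. Since $1\le b\le|\Gamma|$, each residue class modulo $3$ contains at most $\log_2|\Gamma|$ elements of $I$. Hence $|I|\le3\log_2|\Gamma|$, and the proposition follows.
\end{proof}

\section{Compact Groups}\label{s:compact}

Throughout this section a compact Lie group $H$, equipped with a bi-invariant metric, acts orthogonally on a Euclidean space $V$. The constants may now depend on this representation. For a given dimension we shall later need only finitely many representations.

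\subsection{Slices}
If $w$ is a vector in an orthogonal representation of $H$, with stabilizer $H_w$, then $H/H_w\to Hw$ is a smooth embedding of a compact manifold. Hence there is a constant $C_w$ such that
\begin{equation}\label{e:orbit}
\dist(h,H_w)\le C_w|hw-w|\quad\text{for all }h\in H.
\end{equation}

Let $x\in V$ be a unit vector and let $N_x$ be the normal space of the orbit $Hx$ at $x$. As a representation of $H_x$ it splits as $N_x=\R x\oplus N_x'$, where $\dim N_x'<\dim V$. By the tubular neighborhood theorem there is a number $\varepsilon_x>0$ such that $(h,\nu)\mapsto h(x+\nu)$ identifies
$$H\times_{H_x}\{\nu\in N_x:|\nu|<3\varepsilon_x\}$$
with the $3\varepsilon_x$-neighborhood of $Hx$. The projection $h(x+\nu)\mapsto hx$ is Lipschitz on the closed $2\varepsilon_x$-neighborhood.

\begin{lem}\label{l:slice}
The map $H_x\nu\mapsto H(x+\nu)$ is a bi-Lipschitz bijection between the closed balls of radius $2\varepsilon_x$ about $0$ in $N_x/H_x$ and about $Hx$ in $V/H$.
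\end{lem}

\begin{proof}
The map is onto and does not increase distances. Suppose that $|x+\nu-h(x+\nu')|=\delta$. Projecting to $Hx$ we find $|x-hx|\le C\delta$. By \eqref{e:orbit}, $h$ is within $C\delta$ of an element $h_0\in H_x$. Hence $|\nu-h_0\nu'|\le C\delta$.
\end{proof}

\subsection{Sections for a Fixed Group}

\begin{prop}\label{p:cpt}
The orbit map $V\to V/H$ has a random section with a finite constant.
\end{prop}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. For every unit vector $x$, the induction hypothesis and Lemma \ref{l:op}(2) give a random section of $N_x\to N_x/H_x$. By Lemma \ref{l:slice} it defines a random section $s_x$, with a finite constant, over the ball of radius $2\varepsilon_x$ about $Hx$.

Let $\Sigma\subset V/H$ be the image of the unit sphere. We cover it by finitely many open balls with centers $Hx_i$ and radii $\varepsilon_i=\varepsilon_{x_i}$. Choose $\tau$ uniformly in $[1,2]$, independently of the sections $s_{x_i}$. For $y\in\Sigma$ we put $s(y)=s_{x_i}(y)$, where $i$ is the first index satisfying $d(y,Hx_i)<\tau\varepsilon_i$. Two points $y,y'$ receive different indices with probability at most $d(y,y')\sum_i\varepsilon_i^{-1}$, and $|s(y)-s(y')|\le2$ in any case. Hence $s$ has a finite constant $L$ over $\Sigma$.

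Finally we set $s(ty)=ts(y)$ for $t\ge0$. Since $|t-t'|\le d(ty,t'y')$ and $t\,d(y,y')\le2d(ty,t'y')$, the extension has constant $1+2L$.
\end{proof}

\subsection{Removing a Normal Subgroup}
If $K$ is a normal subgroup of $H$, the group $H/K$ acts on $V/K$, but this action is not linear. The next result replaces it, orbit by orbit, by a linear one.

\begin{prop}[{\bf Linearization}]\label{p:lin}
Let $K$ be a closed normal subgroup of $H$. There exist a finite dimensional orthogonal representation $W$ of $H/K$, an $H$-equivariant Lipschitz map $F:V\to W$ and a constant $C$ such that
\begin{equation}\label{e:lin}
\dist(hv,Kv)\le C\,|F(hv)-F(v)|\quad\text{for all }h\in H,\ v\in V.
\end{equation}
\end{prop}

\begin{proof}
We again use induction on $\dim V$. Let $x$ be a unit vector. We apply the induction hypothesis to the action of $H_x$ on $N_x'$ and to the normal subgroup $K_x=K\cap H_x$. Composing with the projection $N_x\to N_x'$ we obtain a map $F_x:N_x\to W_x$ having the stated properties for $H_x$ and $K_x$.

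The group $H_x/K_x$ is a closed subgroup of $H/K$. We use two standard facts about a closed subgroup of a compact Lie group, see \cite[Chapter 0]{B}. Each of its finite dimensional representations is contained in the restriction of a representation of the whole group, and it is the stabilizer of a vector in some representation. By the first fact we may assume that $W_x$ is a representation of $H/K$. By the second there is a vector $w$ in a representation $W_x'$ of $H/K$ whose stabilizer in $H$ is $KH_x$.

Choose a smooth function $\chi$ which equals $1$ on $[0,\varepsilon_x]$ and $0$ on $[2\varepsilon_x,\infty)$. We define $f_x:V\to W_x'\oplus W_x$ by
$$
f_x(h(x+\nu))=\chi(|\nu|)\,\bigl(hw,hF_x(\nu)\bigr)
$$
on the tubular neighborhood, and by $0$ outside it. This map is well defined, equivariant and Lipschitz.

Let $v=x+\nu$ with $|\nu|\le\varepsilon_x$, let $h\in H$, and put $\delta=|f_x(hv)-f_x(v)|$. Then $|hw-w|\le\delta$. By \eqref{e:orbit}, $h$ is within $C\delta$ of a product $kh_0$ with $k\in K$ and $h_0\in H_x$. Since $K$ acts trivially on $W_x$, it follows that
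$$
|F_x(h_0\nu)-F_x(\nu)|\le|hF_x(\nu)-F_x(\nu)|+C\delta\le C\delta .
$$
By the induction hypothesis, $\dist(h_0\nu,K_x\nu)\le C\delta$. Hence $kh_0v$, and with it $hv$, lies within $C\delta$ of $Kv$. Thus $f_x$ satisfies \eqref{e:lin} at the point $v$. Because $f_x$ is equivariant and $K$ is normal, it satisfies \eqref{e:lin} throughout the $\varepsilon_x$-neighborhood of $Hx$.

Finitely many of these neighborhoods cover the unit sphere. Let $f$ be the direct sum of the corresponding maps $f_x$. Then $F(v)=|v|f(v/|v|)$, with $F(0)=0$, is equivariant and Lipschitz. It satisfies \eqref{e:lin} by homogeneity.
\end{proof}

\section{Random Sections and Liftings}

\subsection{Closed Groups and Theorem \ref{t:main}}
Let $G$ be a closed subgroup of $\Isom(\R^n)$. We proceed in three steps.

\smallskip
\noindent{\it Step 1: Removing translations.} Let $T$ be the identity component of the group of translations contained in $G$. It is a linear subspace which is normalized by $G$. Hence $G$ acts on $\R^n/T\cong T^\perp$. Its image $\overline G$ in $\Isom(T^\perp)$ is closed, because $T$ is cocompact in $\Isom(T)$. The orbit spaces $\R^n/G$ and $T^\perp/\overline G$ are isometric, and a random section for $\overline G$ is also one for $G$. If $G^\circ$ is abelian, then so is $\overline G{}^\circ$. Repeating this reduction, we may assume that $G$ contains no nontrivial one-parameter group of translations.

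\smallskip
\noindent{\it Step 2: Abelian identity component.} If $G^\circ$ is abelian, Lemma \ref{l:frob} in the Appendix provides a closed normal abelian subgroup $A$ of index at most $9^{n^2}$. By Proposition \ref{p:ab}, the map $\R^n\to X=\R^n/A$ has a random section with constant $Cn$.

An $r$-separated subset of a ball of radius $8r$ in $X$ lifts to such a subset of $\R^n$, and so it has at most $17^n$ points. If $G\ne A$, we apply Proposition \ref{p:fin} with $\kappa=3n$ and $\Gamma=G/A$. It gives a random section of $X\to\R^n/G$ with constant $Cn^3$. By Lemma \ref{l:op}(1) the composition has constant $Cn^4$. Together with Step 1, this proves the second assertion of the theorem in every dimension.

\smallskip
\noindent{\it Step 3: The general case.} By Step 1, taking linear parts embeds the Lie algebra $\mathfrak g$ of $G$ into $\mathfrak{so}(n)$. Hence $\mathfrak g$ is the sum of its center and the compact semisimple ideal $[\mathfrak g,\mathfrak g]$. The connected subgroup $K$ belonging to this ideal is normal in $G$, and it is compact by Weyl's theorem. Its fixed point set is a nonempty affine subspace $E$ which is invariant under $G$. We place the origin in $E$ and put $V=E^\perp$. Then
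$$G\subset\Isom(E)\times H,$$
where $H$ is the normalizer of $K$ in $O(V)$.

There are only finitely many compact semisimple Lie algebras of bounded dimension, and each has only finitely many representations of bounded dimension. Up to orthogonal equivalence there are therefore only finitely many possibilities for the triple $(V,K,H)$ when $n$ is given. For each of them we fix a random section of $V\to V/K$ as in Proposition \ref{p:cpt} and a map $F:V\to W$ as in Proposition \ref{p:lin}. Their constants and the dimension of $W$ are then bounded in terms of $n$. In the rest of this step $C$ depends only on $n$.

Let $G'$ be the image of $G$ in $\Isom(E)\times O(W)$. It is closed because $H$ is compact. Its identity component is abelian because $K$ acts trivially on $E\times W$. By Steps 1 and 2, the orbit map of $G'$ has a random section $s'$ with constant $C$.

The map $\Phi=\mathrm{id}\times F:\R^n\to E\times W$ is equivariant and Lipschitz. We claim that
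\begin{equation}\label{e:transfer}
d(Kx,Kx')\le C\bigl(|\Phi(x)-\Phi(x')|+d(Gx,Gx')\bigr)\quad\text{for all }x,x'.
\end{equation}
Indeed, choose $g\in G$ with $|gx-x'|=d(Gx,Gx')=:\delta$. By \eqref{e:lin},
\begin{align*}
d(Kx,Kx')&\le\delta+\dist(gx,Kx)\le\delta+C|\Phi(gx)-\Phi(x)|\\
&\le C\delta+C|\Phi(x')-\Phi(x)|.
\end{align*}

If $y$ is a $G$-orbit, then $\Phi(y)$ is a $G'$-orbit. We choose $x\in y$ with $\Phi(x)=s'(\Phi(y))$ and put $t(y)=Kx$. By \eqref{e:transfer}, the orbit $Kx$ is a well defined Lipschitz function of the pair $(y,s'(\Phi(y)))$. Hence $t$ is a random section of $\R^n/K\to\R^n/G$, and
$$
\E\,d(t(y),t(y'))\le C\bigl(d(\Phi(y),\Phi(y'))+d(y,y')\bigr)\le C\,d(y,y').
$$
By Lemma \ref{l:op}(2), the map $\R^n\to\R^n/K=E\times(V/K)$ has a random section with constant $C$ as well. Composing the two completes the proof of Theorem \ref{t:main}. \qed

\subsection{Proofs of Theorem \ref{t:bv} and Theorem \ref{t:sbv}}\label{s:bv}
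We begin with a standard estimate for difference quotients.

\begin{lem}\label{l:dq}
Let $u$ have bounded variation and let $U'\Subset U\subset\Omega$ be open sets. For all sufficiently small $h\in\R^m$,
$$
\int_{U'}d(u(x+h),u(x))\,dx\le|h|\,|Du|(U).
$$
\end{lem}

\begin{proof}
Let $y$ range over a countable dense subset of $\R^n/G$ and put $w_y=d(u(\cdot),y)$. For a sequence of mollifiers $\eta_j$ we have $|\nabla(w_y*\eta_j)|\le|Du|*\eta_j$. If $x$ and $x+h$ are Lebesgue points of all the functions $w_y$, it follows that
\begin{align*}
d(u(x+h),u(x))&=\sup_y|w_y(x+h)-w_y(x)|\\
&\le|h|\liminf_j\int_0^1(|Du|*\eta_j)(x+th)\,dt .
\end{align*}
We integrate over $U'$ and apply Fatou's lemma.
\end{proof}

If $\varphi$ is $1$-Lipschitz, the lemma gives $|D_e(\varphi\circ u)|\le|Du|$ for every unit vector $e$, and hence $|D(\varphi\circ u)|\le|Du|$.

\begin{proof}[Proof of Theorem \ref{t:bv}]
Let $s$ be a random section with constant $L$. For every $\theta$, the map $u_\theta(x)=s(\theta,u(x))$ is a lifting of $u$. For a fixed orbit $y_0$,
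$$
\E\int_\Omega|u_\theta(x)-s(\theta,y_0)|\,dx\le L\int_\Omega d(u(x),y_0)\,dx<\infty .
$$
Hence $u_\theta$ is almost surely integrable. Let $e\in\R^m$ be a unit vector and let $U'\Subset\Omega$ be open. Difference quotients converge in the sense of distributions, so that
$$
|D_eu_\theta|(U')\le\liminf_{j\to\infty}\ j\int_{U'}|u_\theta(x+e/j)-u_\theta(x)|\,dx .
$$
We take expectations and use Fatou's lemma, Fubini's theorem and Lemma \ref{l:dq}. Letting $U'$ increase to $\Omega$ we obtain
\begin{equation}\label{e:bv}
\E\,|D_eu_\theta|(\Omega)\le L\,|Du|(\Omega).
\end{equation}
Summing over the coordinate directions gives $\E|Du_\theta|(\Omega)\le mL|Du|(\Omega)$. Thus $|Du_\theta|(\Omega)\le mL|Du|(\Omega)$ with positive probability, and the assertion follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sbv}]
We use the locality of the diffuse part, see \cite[Proposition 3.92]{AFP}. The diffuse part of the derivative of a $BV$ function is concentrated on the set where the function has an approximate limit, and it vanishes on the set where this limit is zero.

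For $z\in\R^n$ let $F_z$ be the affine subspace fixed by the stabilizer $G_z$, and let $P_z$ be the orthogonal projection onto it. Since $G$ is discrete, there is a ball $B_z$ about $z$ on which the distances modulo $G$ and modulo $G_z$ agree. The projection $P_z$ is invariant under $G_z$. For every unit vector $a\in\R^n$, the function $\langle a,P_z(\cdot)\rangle$ therefore descends to a $1$-Lipschitz function on $\pi(B_z)$. We extend it to a $1$-Lipschitz function $\varphi$ on $\R^n/G$.

Let $\Omega_z$ be the Borel set on which $\wt u$ has an approximate limit belonging to $B_z\cap F_z$. On this set the functions $\langle a,\wt u\rangle$ and $\varphi\circ u$ have the same approximate limits. Hence the diffuse parts of their derivatives agree on $\Omega_z$. It follows that $|\nabla\langle a,\wt u\rangle|\le\gamma$ almost everywhere on $\Omega_z$. If $u$ is special, it also follows that $\langle a,\wt u\rangle$ has no Cantor part on $\Omega_z$.

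Only countably many subspaces $F$ occur among the $F_z$. For each of them, the set $\{z:F_z=F\}\subset F$ is covered by countably many balls $B_z$ centered in this set. Hence countably many sets $\Omega_z$ cover all points at which $\wt u$ has an approximate limit. Letting $a$ run through a countable dense subset of the unit sphere completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{t:lattice} and Theorem \ref{t:mfd}}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Let $v$ be uniformly distributed in a fundamental domain of $\Lambda$. By Lemma \ref{l:vor}(1), the random section $s(x+\Lambda)=v+N(x-v)$ has constant $1+\sqrt n$.

Conversely, let $s$ be any random section with constant $L$ over the torus $Y=\R^n/\Lambda$, whose volume we denote by $|Y|$. We repeat the proof of \eqref{e:bv} on $Y$ for the identity map. It shows that $f=s(\theta,\cdot)$ almost surely belongs to $BV(Y,\R^n)$, and that $\E|D_ef|(Y)\le L|Y|$ for every unit vector $e$.

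Locally $f$ differs from the identity by a function with values in the countable set $\Lambda$. By locality, the derivative of such a function has no diffuse part. Hence
$$
Df=I\,dx+a\otimes\nu\ \mathcal H^{n-1}|_J ,
$$
where $J$ is the jump set, $\nu$ its unit normal and $a$ the jump. Since $Df(Y)=0$, taking traces gives $\int_J|a|\,d\mathcal H^{n-1}\ge n|Y|$. On the other hand,
$$|D_ef|(Y)\ge\int_J|a|\,|\langle\nu,e\rangle|\,d\mathcal H^{n-1}.$$
The mean of $|\langle\nu,e\rangle|$ over all unit vectors $e$ is at least $c/\sqrt n$. Averaging over $e$ and $\theta$ we conclude that $L\ge c\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mfd}]
The isometry group of $M$ is a compact Lie group. By the Mostow--Palais theorem \cite[Chapter VI]{B}, the manifold $M$ has a smooth equivariant embedding into an orthogonal representation $\R^n$ of this group. The embedding is bi-Lipschitz. For every closed subgroup $G$, the induced map $M/G\to\R^n/G$ is bi-Lipschitz onto its image with the same constants. It remains to restrict the random section of Theorem \ref{t:main} to this image.
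\end{proof}

\section{Appendix}

\subsection{Abelian Subgroups of Bounded Index}
The following lemma is classical for discrete groups. We give the proof in the generality needed above. The linear part of an isometry $g$ is denoted by $\ell(g)$, and $\|\cdot\|$ is the operator norm.

\begin{lem}\label{l:frob}
Let $G$ be a closed subgroup of $\Isom(\R^n)$ such that $G^\circ$ is abelian and contains no nontrivial one-parameter group of translations. Then the subgroup $A$ generated by
$$U=\{g\in G:\|\ell(g)-I\|<\tfrac14\}$$
is closed, normal and abelian, and its index is at most $9^{n^2}$.
\end{lem}

\begin{proof}
The set $U$ is open and invariant under conjugation. Hence $A$ is open, closed and normal. The linear parts of elements of different cosets have distance at least $\frac14$, and they lie in the unit ball of a normed space of dimension $n^2$. Comparing volumes bounds the index by $9^{n^2}$.

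We next show that every $g\in U$ centralizes $G^\circ$. The matrix $\ell(g)$ permutes the simultaneous eigenspaces of $\ell(G^\circ)$ in $\C^n$. These spaces are mutually orthogonal, and $\ell(g)$ moves no nonzero vector to an orthogonal one. Hence $\ell(g)$ preserves each of them and commutes with $\ell(G^\circ)$. By assumption $\ell$ is injective on the Lie algebra of $G$. Thus $g$ acts trivially on this Lie algebra, as claimed.

Now let $g,h\in U$. We put $h_0=h$ and $h_{j+1}=gh_jg^{-1}h_j^{-1}$, and we write $g(x)=Px+a$ and $h_j(x)=Q_jx+b_j$. Then
\begin{gather*}
\|Q_{j+1}-I\|\le2\|P-I\|\,\|Q_j-I\|\le\tfrac12\|Q_j-I\|,\\
b_{j+1}=(P-Q_{j+1})b_j+(I-Q_{j+1}Q_j)a .
\end{gather*}
Since $\|P-Q_{j+1}\|\le\frac38$, these relations show that $h_j$ converges to the identity. For large $j$ we therefore have $h_j\in G^\circ$, and so $h_{j+1}$ is the identity.

We claim that $Q_{j+2}=I$ implies $Q_{j+1}=I$ for every $j\ge0$. Indeed, if $Q_{j+2}=I$, then $P$ commutes with $Q_jPQ_j^{-1}$. If $E_\lambda$ are the complex eigenspaces of $P$, then each space $Q_jE_\lambda$ is the sum of its intersections with the spaces $E_\mu$. The intersections with $\mu\ne\lambda$ vanish, because $Q_j$ moves no nonzero vector to an orthogonal one. Hence $Q_j$ preserves every $E_\lambda$ and commutes with $P$, which proves the claim.

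By downward induction $Q_1=I$. Thus $h_1$ is the translation by
$$t=(P-I)b_0+(I-Q_0)a,$$
and $h_{j+1}$ is the translation by $(P-I)^jt$. The latter vector vanishes for large $j$, and since $P$ is orthogonal we conclude that $Pt=t$. Exchanging $g$ and $h$ replaces $t$ by $-t$ and gives $Q_0t=t$. Consequently $t$ is orthogonal to the images of $P-I$ and of $Q_0-I$, and so $t=0$. This shows that $g$ and $h$ commute, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, Metric space valued functions of bounded variation, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 17 (1990), 439--478.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BC} F. Bethuel and D. Chiron, Some questions related to the lifting problem in Sobolev spaces, {\em Contemp. Math.} 446 (2007), 125--152.

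\bibitem{B} G. E. Bredon, {\em Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, {\em SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{CO} G. Canevari and G. Orlandi, Lifting for manifold-valued maps of bounded variation, {\em J. Funct. Anal.} 278 (2020); arXiv:1907.06395.

\bibitem{CCGM} S. Conti, V. Crismale, A. Garroni and A. Malusa, Phase-field approximation of sharp-interface energies accounting for lattice symmetry, arXiv:2601.07497.

\bibitem{DI} J. D\'avila and R. Ignat, Lifting of BV functions with values in $S^1$, {\em C. R. Math. Acad. Sci. Paris} 337 (2003), 159--164.

\bibitem{DS} C. De Lellis and E. Spadaro, $Q$-valued functions revisited, {\em Mem. Amer. Math. Soc.} 211 (2011), no. 991.

\bibitem{EB} S. Eriksson-Bique, Quantitative bi-Lipschitz embeddings of bounded-curvature manifolds and orbifolds, {\em Geom. Topol.} 22 (2018), 1961--2026.

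\bibitem{FRT} J. Fakcharoenphol, S. Rao and K. Talwar, A tight bound on approximating arbitrary metrics by tree metrics, {\em J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem{IL} R. Ignat and X. Lamy, Lifting of $\mathbb{RP}^{d-1}$-valued maps in $BV$ and applications to uniaxial $Q$-tensors, {\em Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1706.01281.

\bibitem{PR1} A. Parusi\'nski and A. Rainer, Selections of bounded variation for roots of smooth polynomials, {\em Selecta Math.} 26 (2020); arXiv:1705.10492.

\bibitem{PR2} A. Parusi\'nski and A. Rainer, Sobolev lifting over invariants, {\em SIGMA} 17 (2021); arXiv:2003.01967.

\bibitem{R} A. Rainer, Lifting quasianalytic mappings over invariants, {\em Canad. J. Math.} 64 (2012), 409--428.

\end{thebibliography}
\end{document}
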